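\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\1}{{\mathbf 1}}

\numberwithin{equation}{section}

\title[Perturbations of composition operators]{A short proof of the Bettin--Drappeau theorem on perturbations of composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of an estimate of Bettin and Drappeau for the spectral radius of a perturbed composition operator. The proof consists in applying the operator once to each of three explicit positive functions, and it yields explicit constants. We also recover the applications to large moments of the Thue--Morse polynomials and of the Stern sequence.
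\end{abstract}

\maketitle

\section{Introduction}

This note deals with the spectral radius of operators $f\mapsto f\circ a+\kappa\cdot(f\circ b)$, where the weight $\kappa\geq 0$ is small at the fixed point of~$a$ but is not uniformly small, so that the usual perturbation theory~\cite{Kato} does not give the size of its effect. Bettin and Drappeau~\cite[Theorem~3]{BD} determined this spectral radius to first order. Their proof, the only one known to us, expands the iterates of the operator over words in~$a$ and~$b$, estimates each word according to its decomposition into runs, and sums these estimates by generating series.

Our aim is to prove their theorem without expanding the iterates. The whole proof is in Section~\ref{sec:main}, and it relies on no outside result. We first recall the two arithmetic statements which motivated the theorem; they are deduced from it in Sections~\ref{sec:TM} and~\ref{sec:stern}.

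\subsection{Moments of the Thue--Morse polynomials}

Let
$$ Q_n(x)=\prod_{0\leq r<n}(1-\e^{2\pi i2^rx}),\qquad M_k(n)=\int_0^1|Q_n(x)|^{2k}\,\dd x, $$
and $\varrho_k=\limsup_{n} M_k(n)^{1/n}$. Mauduit, Montgomery and Rivat~\cite{MMR} showed that $M_k(n)$ is asymptotic to a multiple of~$\varrho_k^n$, and conjectured that $\varrho_k=\frac123^k(1+O(k^{-2}))$. This was settled in~\cite{BD} in the following stronger form.

\begin{theorem}[Bettin--Drappeau]\label{th:TM}
  Let $\omega=\prod_{n\geq1}\frac2{\sqrt3}\sin\big(\frac\pi3(1+(-\frac12)^n)\big)=0.6027\dotsb$. As $k\to\infty$,
  $$ \varrho_k=\tfrac123^k\big(1+\omega^{2k}+O(0.506^{2k})\big). $$
\end{theorem}

\subsection{Moments of the Stern sequence}

Let $s(1)=1$, $s(2n)=s(n)$ and $s(2n+1)=s(n)+s(n+1)$, and put
$$ M^*_k(N)=\sum_{2^N<n\leq2^{N+1}}s(n)^k,\qquad \sigma_k=\limsup_{N\to\infty}M^*_k(N)^{1/N},\qquad \phi=\tfrac{1+\sqrt5}2. $$
The number~$\sigma_k$ is tied to the pressure of the Farey map, for which bounds were given by Kesseb\"ohmer and Stratmann~\cite{KS}. The second application in~\cite{BD} sharpens these bounds.

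\begin{theorem}[Bettin--Drappeau]\label{th:stern}
  As $k\to\infty$,
  $$ \sigma_k=\phi^k\big(1+(2/\sqrt5)^k+O(0.837^k)\big). $$
\end{theorem}

Both statements describe how a pressure function approaches its asymptote. For exponential rates in the analogous problem on subshifts of finite type, see~\cite{Lep} and the references there.

\subsection{Perturbations of composition operators}

We keep the notation of~\cite{BD}. Consider two maps $a,b$ from a set~$X$ to itself, a fixed point~$x_0$ of~$a$, and a bounded function $\kappa:X\to[0,\infty)$ with $\kappa_0:=\kappa(x_0)>0$. Composition is written by juxtaposition. Given $g:X\to(0,\infty)$, we set, for any function~$f$ on~$X$,
$$ T[f]=f\circ a+\kappa\cdot(f\circ b),\qquad T_{[g]}[f]=g\,T[f/g]. $$
The hypotheses involve a number $\gamma>0$ and non-negative sequences $(\alpha_k^\pm)$, $(\beta_\ell)$, $(\delta_\ell)$ for which the three quantities
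\begin{equation}\label{eq:sums}
  c_1:=\sum_{k\geq0}\alpha_k^+,\qquad
  \eta:=\gamma+\sum_{k\geq0}\alpha_k^-+\sum_{\ell\geq2}\beta_1\dotsb\beta_{\ell-1},\qquad
  \Delta:=\sum_{\ell\geq1}\delta_\ell\beta_1\dotsb\beta_{\ell-1}
\end{equation}
are finite. We require that for all $x\in X$,
\begin{align}
  \kappa(b^\ell x)&\leq\beta_\ell &&(\ell\geq0),\label{eq:b}\\
  \kappa_0-\alpha_k^-\leq\kappa(a^kx)&\leq\kappa_0+\alpha_k^+ &&(k\geq0),\label{eq:a}\\
  \kappa(a^kbax)&\leq\kappa_0+\gamma\alpha_k^+ &&(k\geq1),\label{eq:aba}\\
  \sup_X\Big(g+\frac1{g\circ a}\Big)<\infty,\qquad \frac{g(x)}{g(b^\ell x)}&\leq\delta_\ell &&(\ell\geq1).\label{eq:g}
\end{align}

\begin{theorem}\label{thm:main}
  Assume \eqref{eq:sums}--\eqref{eq:g} and $\theta:=1-(1+c_1)\eta>0$, and let
  $$ \lambda_-=1+\frac{\kappa_0}{1+\eta},\qquad \lambda_+=1+\frac{\kappa_0}{\theta}. $$
  Then, with implied constants independent of $r\geq0$ and $x\in X$,
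  \begin{equation}\label{eq:main}
    g(x)\lambda_-^r\ll T_{[g]}^r[\1](x)\ll\lambda_+^r.
  \end{equation}
  In particular, if $\eta\leq1/(2+2c_1)$, then each of the series
  $$ F_x(z)=\sum_{r\geq0}z^rT_{[g]}^r[\1](x)\quad(x\in X),\qquad F_+(z)=\sum_{r\geq0}z^r\|T_{[g]}^r[\1]\|_\infty $$
  has radius of convergence $1-\kappa_0+O_{c_1}(\eta\kappa_0+\kappa_0^2)$, and
  $$ \limsup_{r\to\infty}\|T_{[g]}^r\|_\infty^{1/r}=1+\kappa_0+O_{c_1}(\eta\kappa_0). $$
  The constants in these two error terms depend only on~$c_1$.
\end{theorem}

This contains Theorem~3 of~\cite{BD}, whose hypotheses imply ours. There, $\kappa_0$ is also assumed small, $\delta_\ell$ also bounds $g(x)/g(b^\ell ay)$, and the last estimate has a further error~$O(\kappa_0^2)$. We also dispense with the condition $\alpha_k^-<\kappa_0$ of~\cite{BD}. This is useful for Theorem~\ref{th:TM}, where $\inf\kappa=0$.

The principle we use is classical, and goes back to Collatz~\cite{Col} and Wielandt~\cite{Wie} (see~\cite{Thi} for a general account): for a positive operator, an inequality between $T[h]$ and~$\lambda h$ can be iterated. Our contribution is the choice of the functions~$h$. It starts from the formal first-order approximation $1+\sum_k(\kappa\circ a^k-\kappa_0)$ to the eigenfunction. We keep the negative terms of this series for the lower bound, and the positive ones for the upper bound. In the second case we add a correction supported outside~$aX$, and this one term replaces the analysis of runs in~\cite{BD}.

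\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Since $\kappa\geq0$, the operator~$T$ preserves pointwise inequalities between real functions, bounded or not. We first treat the case $g=\1$.

\begin{lemma}\label{lem:main}
  We have $\lambda_-^r\ll T^r[\1]\ll\lambda_+^r$, uniformly on~$X$ and for $r\geq0$.
\end{lemma}

\begin{proof}
  Write $t_+=\max(t,0)$, and let
  $$ D(x)=\sum_{k\geq0}\big(\kappa_0-\kappa(a^kx)\big)_+,\qquad E(x)=\sum_{k\geq0}\big(\kappa(a^kx)-\kappa_0\big)_+. $$
  By~\eqref{eq:a}, we have $0\leq D\leq\eta$ and $0\leq E\leq c_1$. Composing with~$a$ removes the term $k=0$, so that
  \begin{equation}\label{eq:shift}
    D-D\circ a\geq\kappa_0-\kappa,\qquad E-E\circ a\geq\kappa-\kappa_0.
  \end{equation}

  For the lower bound, take $h_-=1+\eta-D$. Then $1\leq h_-\leq1+\eta$, and by~\eqref{eq:shift},
  \begin{equation}\label{eq:sub}
    T[h_-]\geq h_-\circ a+\kappa\geq h_-+\kappa_0\geq\lambda_-h_-.
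  \end{equation}

  For the upper bound, let $w=0$ on~$aX$ and $w=c_1$ elsewhere, and take $h_+=\theta+E+\kappa w$. In the series $E(bx)$, the term $k=0$ is at most~$\beta_1$, by~\eqref{eq:b}. The other terms add up to at most~$\gamma c_1$ if $x\in aX$, by~\eqref{eq:aba}, and to at most $c_1=w(x)$ if $x\notin aX$, by~\eqref{eq:a}. Moreover $(\kappa w)(bx)\leq\beta_1c_1$. Since $\beta_1+\gamma\leq\eta$, we get
  $$ h_+\circ b\leq\theta+(\beta_1+\gamma c_1+w)+\beta_1c_1\leq1+w. $$
  Using in turn $w\circ a=0$, \eqref{eq:shift} and $h_+\geq\theta$, we deduce
  \begin{equation}\label{eq:super}
    T[h_+]\leq\theta+E\circ a+\kappa(1+w)\leq h_++\kappa_0\leq\lambda_+h_+.
  \end{equation}

  Both $h_-$ and~$h_+$ lie between positive constants, so the lemma follows on iterating \eqref{eq:sub} and~\eqref{eq:super}.
\end{proof}

We now insert the weight, through the formula $T_{[g]}^r[\1]=g\,T^r[1/g]$. As $g$ is bounded, we have $1/g\gg1$, and Lemma~\ref{lem:main} gives the lower bound in~\eqref{eq:main}. For the upper bound, the function~$1/g$ may be unbounded, and we majorize it by
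$$ u(x)=\frac1{g(x)}+\sum_{\ell\geq1}\frac{\kappa(x)\kappa(bx)\dotsb\kappa(b^{\ell-1}x)}{g(b^\ell x)}. $$
By \eqref{eq:b} and~\eqref{eq:g}, we have $gu\leq1+\beta_0\Delta$. Since $1/(g\circ a)$ is bounded, $C:=\sup u\circ a$ is therefore finite. Also $\kappa\cdot(u\circ b)=u-1/g$, whence $T[u]\leq u+C$. By induction and Lemma~\ref{lem:main}, and because $\lambda_+>1$,
$$ T^r[1/g]\leq T^r[u]\leq u+C\sum_{0\leq j<r}T^j[\1]\ll u+\lambda_+^r. $$
Multiplying by~$g$ completes the proof of~\eqref{eq:main}, as $g$ and~$gu$ are bounded.

By~\eqref{eq:main}, the radii of convergence of $F_x$ and~$F_+$ lie in $[1/\lambda_+,1/\lambda_-]$. By positivity, $\|T_{[g]}^r\|_\infty=\|T_{[g]}^r[\1]\|_\infty$, so the spectral radius lies in $[\lambda_-,\lambda_+]$. Finally, if $\eta\leq1/(2+2c_1)$, then $\theta\geq\frac12$, so that $\lambda_\pm=1+\kappa_0+O_{c_1}(\eta\kappa_0)$ and $1/\lambda_\pm=1-\kappa_0+O_{c_1}(\eta\kappa_0+\kappa_0^2)$. Theorem~\ref{thm:main} is proved.\qed

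\section{Proof of Theorem~\ref{th:TM}}\label{sec:TM}

In both applications we use the maps and weights found in~\cite{BD}. The set~$X$ is $(0,1]$ or $[0,1]$, and for a function $G>0$ on~$X$ and a large parameter~$\tau$ we take
\begin{equation}\label{eq:setup}
  \xi=\frac{G\circ b}{G\circ a},\quad \kappa=\xi^\tau,\quad g=G^\tau,\quad\text{so that}\quad
  T_{[g]}[f]=\Big(\frac G{G\circ a}\Big)^\tau(f\circ a+f\circ b).
\end{equation}
The conditions on~$\kappa$ can be checked for the two cases at once.

\begin{lemma}\label{lem:check}
  Suppose that $\xi$ is strictly increasing and Lipschitz with $\xi(1)=1$, that $|a^kx-x_0|\leq2^{-k}$ for all $k\geq0$ and $x\in X$, and that $bX$, $a^2X$ and~$abaX$ lie in $[0,y]$, where $0<y<1$. Then for large~$\tau$, the conditions \eqref{eq:b}--\eqref{eq:aba} hold with $\beta_\ell=\sup\kappa\circ b^\ell$, $c_1=4$ and $\eta=O(\tau\xi(y)^\tau)$. Consequently,
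  \begin{equation}\label{eq:lambda}
    \lambda_\pm=1+\xi(x_0)^\tau+O\big(\tau\,\xi(x_0)^\tau\xi(y)^\tau\big).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $K$ be a Lipschitz constant for~$\xi$, and $\gamma=K\tau\xi(y)^{\tau-1}$, so that $\gamma\leq1$ for large~$\tau$. The function~$\kappa$ is $\gamma$-Lipschitz on $X\cap[0,y]$, and this set contains $x_0=a^2x_0$. Thus $|\kappa(a^kx)-\kappa_0|\leq\gamma2^{-k}$ whenever $a^kx\leq y$, which includes all the points occurring in~\eqref{eq:aba}. If $a^kx>y$, then $k\leq1$ and $\kappa_0\leq\kappa(a^kx)\leq1$. We may therefore take $\alpha_k^-=\gamma2^{-k}$ and $\alpha_k^+=2^{1-k}$. The bound on~$\eta$ follows, since $\beta_\ell\leq\xi(y)^\tau$ for $\ell\geq1$.
\end{proof}

For Theorem~\ref{th:TM}, let $X=(0,1]$, $x_0=\frac23$, $\tau=2k$, and
$$ ax=1-\frac x2,\qquad bx=\frac x2,\qquad S(x)=\frac2{\sqrt3}\sin\frac{\pi x}2,\qquad G(x)=\prod_{n\geq0}S(a^nx). $$
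Since $a^nx=\frac23+(-\frac12)^n(x-\frac23)$ and $S(\frac23)=1$, the series $\sum_{n\geq1}\log S(a^nx)$ converges in $C^1([0,1])$. Hence $G$ and~$\xi$ are $C^1$ on $[0,1]$, and $G(x)\asymp x$. Moreover $G=S\cdot(G\circ a)$, $\xi(1)=1$ and $\xi(\frac23)=G(\frac13)=\omega$.

\begin{lemma}\label{lem:xi}
  The function~$\xi$ is strictly increasing, and $\xi(\frac78)<0.839$.
\end{lemma}

\begin{proof}
  As $\log G$ is a sum of concave functions, $L=G'/G$ is decreasing. It satisfies $L(x)+\frac12L(ax)=\frac\pi2\cot\frac{\pi x}2$. Taking $x=\frac23$ shows that $L>0$ on $(0,\frac23]$, and taking $x=1$ gives $L(1)=-\frac12L(\frac12)$. Therefore
  $$ 2\xi'(x)/\xi(x)=L(\tfrac x2)+L(1-\tfrac x2)\geq L(\tfrac12)+L(1)=\tfrac12L(\tfrac12)>0. $$
  Four applications of $G=S\cdot(G\circ a)$ give
  $$ \xi(\tfrac78)=\frac{S(\frac7{16})S(\frac{25}{32})S(\frac{39}{64})S(\frac{89}{128})}{S(\frac9{16})S(\frac{23}{32})S(\frac{41}{64})S(\frac{87}{128})}\cdot\frac{G(\frac{167}{256})}{G(\frac{169}{256})}. $$
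  The first fraction equals $0.8381\dotsb$, and the second is less than~$1$ because $G$ increases on $(0,\frac23]$.
\end{proof}

Lemma~\ref{lem:check} now applies with $y=\frac78$. Since $G(x)\asymp x$, condition~\eqref{eq:g} holds with $\delta_\ell=O_\tau(2^{\ell\tau})$, and $\Delta<\infty$ because $\beta_\ell=\xi(2^{-\ell})^\tau\to0$ as $\ell\to\infty$. Thus \eqref{eq:main} holds for large~$k$.

The functions $W_n=|Q_n|^{2k}$ satisfy $W_{n+1}\circ a=W_{n+1}\circ b=3^kS^{2k}W_n$. Splitting the integral at~$\frac12$ and using~\eqref{eq:setup}, we obtain for continuous~$f$
$$ \int_0^1W_{n+1}f=\frac{3^k}2\int_0^1W_nT_{[g]}[f],\qquad\text{and so}\qquad M_k(n)=\Big(\frac{3^k}2\Big)^n\int_0^1T_{[g]}^n[\1]. $$
By~\eqref{eq:main}, it follows that $\lambda_-\leq2\varrho_k/3^k\leq\lambda_+$. Theorem~\ref{th:TM} is then a consequence of~\eqref{eq:lambda}, since $\omega\,\xi(\frac78)<0.603\times0.839<0.506$.\qed

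\section{Proof of Theorem~\ref{th:stern}}\label{sec:stern}

In~\eqref{eq:setup}, we take $X=[0,1]$, $x_0=1/\phi$, $\tau=k$, and
$$ ax=\frac1{1+x},\qquad bx=\frac x{1+x},\qquad G(x)=\phi+x. $$
This gives
$$ \xi(x)=\frac{1+\phi x}{\phi+x},\qquad \phi^kT_{[g]}[f](x)=(1+x)^k\big(f(ax)+f(bx)\big). $$
We have $\xi'>0$ and $\xi(1)=1$. As $|a'|<\frac12$ on $aX=[\frac12,1]$, the interval~$a^jX$ has length at most~$2^{-j}$. Hence Lemma~\ref{lem:check} applies with $y=\frac34$. Condition~\eqref{eq:g} holds with $\delta_\ell=\phi^k$, and $\Delta\leq\phi^k(1+\eta)$. Thus \eqref{eq:main} holds for large~$k$.

To bring in the Stern sequence we use the familiar tree of its consecutive pairs~\cite{CW}. Let $m_n$ be the larger of $s(n)$ and $s(n+1)$, and let $m_nt_n$ be the smaller. Then $m_1=t_1=1$, and the recursion for~$s$ gives
$$ m_{2n}=m_{2n+1}=m_n(1+t_n),\qquad \{t_{2n},t_{2n+1}\}=\{at_n,bt_n\}. $$
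By induction on~$N$, we have for every~$f$
$$ \phi^{kN}T_{[g]}^N[f](1)=\sum_{2^N\leq n<2^{N+1}}m_n^kf(t_n). $$
For $f=\1$ the sum lies between $M_k^*(N)$ and~$2M_k^*(N)$, because $s(n+1)^k\leq m_n^k\leq s(n)^k+s(n+1)^k$ and $s(2^N)=s(2^{N+1})$. By~\eqref{eq:main}, we get $\lambda_-\leq\sigma_k/\phi^k\leq\lambda_+$. Theorem~\ref{th:stern} follows from~\eqref{eq:lambda}, since $\xi(x_0)=2/\sqrt5$ and $\xi(x_0)\xi(\frac34)=0.8360\dotsb<0.837$.\qed

\end{document}
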